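# The Price of Adapting to Each Function in Multivariate Regression Under Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals (CIs) for a regression function at a point when the function is monotone in $m$ of its $k$ arguments and Hölder with exponent $\gamma$ in the others. Kwon and Kwon found the minimax expected length over a smoother nested Hölder class. They asked whether one CI can instead be nearly the shortest at each function. We answer this question. If $1\le m<k$, a single CI is within a constant factor of the shortest at every function of every such class. Over functions that are arbitrary in the monotone arguments and lie strictly inside the Hölder bound in the others, the best possible factor is bounded if $m=1$. If $m\ge2$, its exact order is $\{(\log n)^{m-1}/(\log\log n)^3\}^{1/(2+(k-m)/\gamma)}$. In particular, the univariate theorem of Cai, Low and Xia fails for isotonic regression in two or more dimensions.

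## 1. Introduction

We study inference on $f(0)$ in the Gaussian regression model $y_i=f(x_i)+e_i$, where $f$ is nondecreasing in $m$ of its $k$ arguments. Suppose that a confidence interval (CI) must be honest, that is, have correct coverage, over a Hölder class with exponent $\gamma$. The main theorem of Kwon and Kwon (2020), henceforth KK, gives its smallest worst-case expected length over a smoother class with exponent $\gamma'$. This length has order $n^{-1/(2+m/\gamma'+(k-m)/\gamma)}$.

Many functions in the smoother class admit much shorter intervals. We therefore compare a CI, at each $f$, with the shortest honest CI tailored to that $f$. We call the smallest attainable worst-case ratio of their expected lengths the *price of adaptation*. KK (Section 4.4) ask whether such adaptation to each function is possible under partial monotonicity.

Our first result strengthens their theorem. If $1\le m<k$ and $\gamma'>\gamma$, the price over the smoother class is bounded. One CI, which does not use $\gamma'$, is optimal up to a constant at every function in every such class.

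Our second result drops all smoothness in the monotone arguments. The price is then bounded if $m=1$. For $m\ge2$, its exact order is
$$
\pi_n=\left\{\frac{(\log n)^{m-1}}{(\log\log n)^3}\right\}^{1/(2+(k-m)/\gamma)}.
$$
When $m=k$, this is the price over all monotone functions. The same power of $\log n$ is unavoidable over a Hölder class if $m=k$ or $\gamma'=\gamma$.

The explanation is geometric. The observations that are informative about $f(0)$ fill a monotone region next to the origin. For $m=1$, this region is an interval. For $m\ge2$, it is a staircase with up to about $(\log n)^{m-1}$ steps, and a tailored CI knows which steps are present. An adaptive CI must instead test that many one-sided inequalities at once. If $f$ has extra smoothness in a nonmonotone argument, observations too distant to be used for inference still reveal the staircase, and the price disappears.

**Related literature.** Low (1997) and Cai and Low (2004) developed the theory of adaptation for CIs. Cai, Low and Xia (2013) introduced the benchmark used here and proved that the price is bounded when $m=k=1$. Our construction for $m=1$ follows their idea of choosing a scale from independent observations.

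For $m=k\ge2$, the CIs of Deng, Han and Zhang (2021) have oracle length and asymptotically correct coverage at each suitably smooth function. Datta, Mukherjee and Sen (2026), extending Dümbgen (2003), construct honest bands that adapt to local smoothness and intrinsic dimension up to a logarithmic factor. To our knowledge, the order of the price was not known for any $k\ge2$.

Our lower bounds use moment matching, as in Lepski, Nemirovski and Spokoiny (1999). The particular priors come from Juditsky and Nemirovski (2002), and Blanchard, Carpentier and Gutzeit (2018) used them for testing an orthant. Carpentier, Delattre, Roquain and Verzelen (2021) estimate the smallest of $J$ Gaussian means at the rate $(\log J)^{-3/2}$ when a fixed fraction of the means attain it. They invert tests built from Chebyshev polynomials, and our tests use a limiting form of their function. The order $(\log n)^{m-1}$ of the number of maximal points in a sample goes back to Barndorff-Nielsen and Sobel (1966).

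**Outline.** Section 2 sets up the model. Section 3 solves the local modulus problem and states the main results. Section 4 constructs the CI. The supplement contains the remaining proofs.

## 2. Regression Under Partial Monotonicity

We observe $y_i=f(x_i)+e_i$ for $i\le n$, with independent $N(0,1)$ errors. Write $x=(u,z)\in[-1,1]^m\times[-1,1]^{k-m}$, where $1\le m\le k$. The norm $\|\cdot\|$ is the maximum norm, and inequalities between vectors are coordinatewise. If $m=k$, we set $\|z\|=0$.

**Assumption 2.1.** *The design is a realization of an i.i.d. sequence whose density on $[-1,1]^k$ is bounded away from zero and infinity.*

As in KK, we condition on the design. They restrict the density only near the origin, but our benchmark can depend on distant observations. We discard the null set of designs in which a coordinate vanishes or is shared by two points.

Let $\mathcal M$ be the set of functions that are nondecreasing in every coordinate of $u$. Fix $\gamma\in(0,1]$ and $0<C_0<C$, and define
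$$
\begin{aligned}
\Lambda(\gamma,C)&=\{f\in\mathcal M:|f(x)-f(x')|\le C\|x-x'\|^\gamma\text{ for all }x,x'\},\\
\mathcal G&=\{f\in\mathcal M:|f(0,z)-f(0)|\le C\|z\|^\gamma\text{ for all }z\},\\
\mathcal F&=\{f\in\mathcal M:|f(u,z)-f(u,0)|\le C_0\|z\|^\gamma\text{ for all }u,z\}.
\end{aligned}
$$
The first two are coverage classes of KK, and $\mathcal G$ contains both of the others. Functions in $\mathcal F$ need not be bounded uniformly or continuous in $u$. If $m=k$, then $\mathcal F=\mathcal G=\mathcal M$.

Throughout, we write
$$
\beta=\frac{k-m}{\gamma},\quad \kappa=\frac1{2+\beta},\quad L=\log n,\quad D=\log\log n,\quad d=L^{m-1},
$$
so that $\pi_n=(d/D^3)^\kappa$. We also write $\varphi(u)=f(u,0)$, $\zeta_i=\|z_i\|^\gamma$, $I^\pm=\{i:\pm u_i\ge0\}$ and $\|g\|_n^2=\sum_i g(x_i)^2$.

The level $\alpha\in(0,1/2)$ is fixed, and $q_\alpha=\Phi^{-1}(1-\alpha)$. Positive constants $c$ and $K$ may change from line to line. They depend only on $\alpha$, the dimensions, the parameters of the classes and the bounds on the density. Asymptotic statements hold for almost all designs and all large $n$, uniformly over $f$.

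## 3. Adaptive Inference at Each Function

### 3.1 Notion of Adaptivity

A CI is honest over $\mathcal C$ if $\mathbf P_f(f(0)\in CI)\ge1-\alpha$ for all $f\in\mathcal C$. Let $|CI|$ denote its length, which is zero for an empty interval. For $f\in\mathcal C$ and $\mathcal A\subseteq\mathcal C$, define
$$
R_n(f,\mathcal C)=\inf_{CI}\mathbf E_f|CI|,\qquad
\Pi_n(\mathcal A,\mathcal C)=\inf_{CI}\sup_{f\in\mathcal A}\frac{\mathbf E_f|CI|}{R_n(f,\mathcal C)},
$$
where both infima are over CIs that are honest over $\mathcal C$. The price $\Pi_n$ is at least one. Adaptation to each function in $\mathcal A$ means that it stays bounded.

The following is Lemma 3.1 of KK, with the smaller class taken to be $\{f\}$.

**Lemma 3.1** (Cai and Low, 2004)**.** *Let $\mathcal C$ be convex and $f\in\mathcal C$. Put $\omega(\delta,f,\mathcal C)=\sup\{|g(0)-f(0)|:g\in\mathcal C,\ \|g-f\|_n\le\delta\}$. Then*
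$$
(1/2-\alpha)\,\omega(q_\alpha,f,\mathcal C)\le R_n(f,\mathcal C)\le(4+9/q_{\alpha/2})\,\omega(q_{\alpha/2},f,\mathcal C).
$$

The modulus is nonnegative, nondecreasing and concave in $\delta$. Hence $R_n(f,\mathcal C)\asymp\omega(1,f,\mathcal C)$.

### 3.2 Solution to the Local Modulus Problem

For $f\in\mathcal G$ and $i\in I^\pm$, put
$$
\Delta_i=\pm\{f(x_i)-f(0)\}+C\zeta_i .
$$
This is nonnegative, as one sees by comparing $f(x_i)$ with $f(0,z_i)$. Let $\omega^\pm(f)$ be the solution $w$ of $\sum_{i\in I^\pm}(w-\Delta_i)_+^2=1$, and let $\omega(f)=\max\{\omega^-(f),\omega^+(f)\}$.

**Proposition 3.1.** *For $f\in\mathcal G$, we have $\omega(1,f,\mathcal G)=\omega(f)$. Hence $R_n(f,\mathcal G)\asymp\omega(f)$.*

*Proof.* We use the envelope argument of KK. If $g\in\mathcal G$ and $g(0)=f(0)-w$ with $w>0$, then $f(x_i)-g(x_i)\ge w-\Delta_i$ for $i\in I^-$. Thus $\|g-f\|_n^2\ge\sum_{I^-}(w-\Delta_i)_+^2$. Equality holds for
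$$
f^{(w)}(u,z)=\begin{cases}\min\{f(u,z),\,f(0)-w+C\|z\|^\gamma\},&u\le0,\\ f(u,z),&\text{otherwise.}\end{cases}\tag{1}
$$
This function is monotone because we have lowered $f$ only on a lower set, on which the result is monotone. Moreover,
$$f^{(w)}(0,z)-f^{(w)}(0)=\min\{f(0,z)-f(0)+w,\,C\|z\|^\gamma\},$$
so $f^{(w)}\in\mathcal G$. The case $g(0)>f(0)$ is symmetric. ∎

For every nonempty $S\subseteq I^\pm$, the definition gives
$$
\omega^\pm(f)\le\max_{i\in S}\Delta_i+|S|^{-1/2}.\tag{2}
$$
If $f\in\mathcal F$ and $i\in I^\pm$, then
$$
|\varphi(u_i)-f(0)|+(C-C_0)\zeta_i\le\Delta_i\le|\varphi(u_i)-f(0)|+2C\zeta_i.\tag{3}
$$
Put $b=\max\{1,(C-C_0)^{-1}\}\,\omega(f)$, so that $b\asymp R_n(f,\mathcal G)$ and $b\ge n^{-1/2}$. Call $i\in I^\pm$ *good* if $\zeta_i\le b$ and $|\varphi(u_i)-f(0)|\le b$. At least $\omega(f)^{-2}$ indices on each side have $\Delta_i\le\omega(f)$. By (3),
$$
\text{each of }I^-\text{ and }I^+\text{ contains at least }b^{-2}\text{ good indices.}\tag{4}
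$$

At Hölder functions, the choice of coverage class changes the benchmark only by a constant factor.

**Lemma 3.2.** *Let $\gamma\le\gamma'\le1$ and $0<C'\le C_0$, and suppose that $\Lambda(\gamma',C')\subseteq\Lambda(\gamma,C)\subseteq\mathcal C\subseteq\mathcal G$. Then every $f\in\Lambda(\gamma',C')$ belongs to $\mathcal F$ and satisfies $\omega(f)\le Kn^{-1/(2+k/\gamma)}$ and $R_n(f,\mathcal C)\asymp\omega(f)$.*

If $\gamma'>\gamma$, the inclusion forces $2^{\gamma'-\gamma}C'\le C$, as the function $C'\|x+\mathbf 1\|^{\gamma'}$ shows. We may then take $C_0=C'$, so nothing is assumed beyond the nesting in KK's Theorem 4.2.

### 3.3 The Price of Adaptation

**Theorem 3.1.** *Under Assumption 2.1, for almost all designs,*
$$
\Pi_n(\mathcal F,\mathcal G)\asymp
\begin{cases}1,&m=1,\\[2pt]
\left\{\dfrac{(\log n)^{m-1}}{(\log\log n)^3}\right\}^{1/(2+(k-m)/\gamma)},&2\le m\le k.\end{cases}
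$$

In isotonic regression with $k\ge2$, the price is therefore of order $(\log n)^{(k-1)/2}/(\log\log n)^{3/2}$. The functions that prove the lower bound are discontinuous. The next theorem describes what happens over Hölder classes.

**Theorem 3.2.** *Under Assumption 2.1 and the conditions of Lemma 3.2, the following hold for almost all designs.*

*(i) If $m=1$, or if $m<k$ and $\gamma'>\gamma$, then $\Pi_n(\Lambda(\gamma',C'),\mathcal C)\asymp1$.*

*(ii) In all other cases, for large $n$,*
$$
\frac{c(\log n)^{(m-1)\kappa}}{(\log\log n)^{2+(m-2)\kappa}}
\le\Pi_n(\Lambda(\gamma',C'),\mathcal C)\le
\frac{K(\log n)^{(m-1)\kappa}}{(\log\log n)^{3\kappa}}.
$$

One CI attains all the upper bounds in both theorems. It is honest over $\mathcal G$ and uses neither $C_0$, $\gamma'$, $C'$ nor the design density.

When $m<k$, part (i) contains the upper bound in KK's Corollary 4.2. Indeed, applying (2) to a box gives $\omega(f)\le Kn^{-1/(2+\beta+m/\gamma')}$ on $\Lambda(\gamma',C')$. It also gives faster rates at particular functions. For $f=c\sum_v\operatorname{sgn}(u_v)|u_v|^{a_v}$, with $c$ small and all $a_v\ge1$, the expected length is $O(n^{-1/(2+\beta+\sum_v1/a_v)})$. At a constant function, it is $O(n^{-\kappa})$.

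The margin $C_0<C$ cannot be removed from Theorem 3.1.

**Proposition 3.2.** *If $m<k$ and $\mathcal F$ is defined with $C_0=C$, then $\Pi_n(\mathcal F,\mathcal G)\ge cn^{1/2-\kappa}$.*

**Remark 3.1.** Theorem 3.2(ii) determines the power of $\log n$, but we have not determined the power of $\log\log n$ in that case. Our construction is designed for orders of magnitude, and we make no claim that its constants are practical.

## 4. Construction of the Adaptive CI

For nonempty $S\subseteq I^\pm$, let $\bar y(S)$ be the average of $y_i\pm C\zeta_i$ over $S$, and let $\Delta(S)$ be the average of $\Delta_i$. Then $\bar y(S)\sim N(f(0)\pm\Delta(S),1/|S|)$. For $S^\pm\subseteq I^\pm$, the interval
$$
CI(S^-,S^+)=\big[\bar y(S^-)-q_{\alpha/4}|S^-|^{-1/2},\ \bar y(S^+)+q_{\alpha/4}|S^+|^{-1/2}\big]
$$
has coverage at least $1-\alpha/2$ over $\mathcal G$, and
$$
\mathbf E_f|CI(S^-,S^+)|\le\Delta(S^-)+\Delta(S^+)+K(|S^-|^{-1/2}+|S^+|^{-1/2}).\tag{5}
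$$
Both statements hold conditionally if the sets are selected from a separate part of the sample.

### 4.1 One Monotone Coordinate

For $l\ge0$, consider the indices in $I^\pm$ with $\zeta_i\le2^{-l}$. Let $U_l^\pm$ consist of the $4^l$ of them with the smallest $|u_i|$. We use only those $l$ for which there are enough indices on both sides.

Put $S_0^\pm=U_0^\pm$. For $l\ge1$, the set $U_l^\pm\setminus\bigcup_{l'<l}U_{l'}^\pm$ has at least $2\cdot4^{l-1}$ elements. Let $S_l^\pm$ consist of the $4^{l-1}$ with the smallest $|u_i|$, and let $P_l^\pm$ consist of the next $4^{l-1}$. All the sets $S_l^\pm$ and $P_l^\pm$ are disjoint.

Accept $l\ge1$ if $\bar y(P_l^+)-\bar y(P_l^-)\le(5+4C)2^{-l}$. Let $\hat l$ be the largest accepted value, or zero if there is none. Put $CI_1=CI(S_{\hat l}^-,S_{\hat l}^+)$.

**Proposition 4.1.** *If $m=1$, then $CI_1$ is honest over $\mathcal G$, and $\mathbf E_f|CI_1|\le Kb$ for all $f\in\mathcal F$.*

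### 4.2 Several Monotone Coordinates

We describe the lower end. The upper end is obtained by changing the signs of $u$ and $y$.

For $j\in\{0,1,\dots\}^m$, define the block $B_j=\prod_v[-2^{-j_v},-2^{-j_v-1})$, and call $|j|=\sum_vj_v$ its level. Every point of $B_{j+\mathbf 1}$ dominates every point of $B_j$. Let $\mathcal H$ be the set of powers of two in $[1/n,1]$. For $h\in\mathcal H$, put
$$
N_j(h)=\#\{i:u_i\in B_j,\ \zeta_i\le h\},\qquad \nu_j(h)=n2^{-|j|}h^\beta .
$$
The second quantity is the order of the expectation of the first.

If $u_i\in B_j$ and $\zeta_i\le h$, let $T_i(h)$ be the set of indices counted by $N_{j+\mathbf 1}(h)$. If that set is empty, let $T_i(h)=\{i\}$. With $\mathcal T$ the collection of all these sets, define the preliminary lower end
$$
\hat c_0=\max_{T\in\mathcal T}\Big[\bar y(T)-\{2\log(8|\mathcal T|/\alpha)/|T|\}^{1/2}\Big].
$$

To improve it, we pool weak evidence from many sets. Let $Z$ and $Z'$ be independent standard normal variables. For $a>0$, put
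$$
\Psi(w)=\cosh\sqrt{aw},\qquad \psi(y)=\mathbf E\,\Psi(y+\mathrm iZ').
$$
The function $\Psi$ is entire, and $\psi$ is real. On the negative half-line $|\Psi|\le1$, while on the positive half-line $\Psi$ increases from one.

**Lemma 4.1.** *For real $\mu$ and $p\ge1$, we have $\mathbf E\psi(\mu+Z)=\Psi(\mu)$ and*
$$
\{\mathbf E|\psi(\mu+Z)|^p\}^{1/p}\le2\exp\{(a\mu_+)^{1/2}+2p^{1/3}a^{2/3}\}.
$$

We take $a=a_0D^{3/2}$, where the constant $a_0$ is specified in Section S3.3. A test is indexed by the following:

- a power of two $\epsilon\in[1/n,L]$, with $h=\min\{\epsilon,1\}$;
- a value $t\in\epsilon\mathbb Z$;
- a window $h'\in\mathcal H$ with $h'\le h$;
- a size $M\in\{0,1,2,4,\dots\}$ with $M\le n$.

Let $\mathcal U_M$ consist of the $i\in I^-$ with $\zeta_i\le h'$ whose block $B_j$ satisfies $M\le N_{j+\mathbf 1}(h)<2M$. For $M=0$, require $N_{j+\mathbf 1}(h)=0$ instead. The sets $T_i=T_i(h)$, $i\in\mathcal U_M$, are pairwise equal or disjoint. Let $n_T$ be the multiplicity of $T$ among them, and put
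$$
V=\sum_Tn_T\,\psi\big(|T|^{1/2}\{\bar y(T)-t\}\big),\qquad \sigma^2=\sum_Tn_T^2 .
$$
The test rejects if $V>|\mathcal U_M|+L^{\kappa/2}\sigma$.

A real number $s$ is *rejected* if some test rejects at $t=\epsilon\lceil s/\epsilon\rceil$. The lower end is
$$\hat c=\inf\{s\ge\hat c_0:s\text{ is not rejected}\}.$$
Let $CI_2$ be the interval formed from the two ends.

**Proposition 4.2.** *Let $m\ge2$. For large $n$, the interval $CI_2$ has coverage at least $1-\alpha/2$ over $\mathcal G$. For all $f\in\mathcal F$,*
$$
\mathbf E_f|CI_2|\le K\pi_nb,\qquad (\mathbf E_f|CI_2|^2)^{1/2}\le K(dD)^{1/2}b.
$$

### 4.3 Using Extra Smoothness

Let $2\le m<k$. We select blocks using the observations with odd indices and a wider window in $z$.

Put $\bar\epsilon=n^{-1/(4+2k/\gamma)}$. For $\epsilon\in\mathcal H$ with $\epsilon\le\bar\epsilon$, put $H=\epsilon L^{(m+2)/\beta}$, and call $j$ *large* if $\nu_j(\epsilon)\ge\epsilon^{-2}L^{-m}$. For large $j$, let $Y_j^\pm$ be the average of $y_i$ over odd $i$ with $\mp u_i\in B_j$ and $\zeta_i\le H$.

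Call $\epsilon$ *feasible* if there are collections $\mathcal J^\pm$ of large indices such that
$$
\sum_{j\in\mathcal J^\pm}\nu_j(\epsilon)\ge\epsilon^{-2},\qquad
\max_{j\in\mathcal J^+}Y_j^+-\min_{j\in\mathcal J^-}Y_j^-\le6\epsilon .
$$
Take the smallest feasible $\epsilon$, and choose the collections by a fixed rule. Let $S^\pm$ consist of the even $i$ with $\zeta_i\le\epsilon$ and $\mp u_i\in B_{j+\mathbf 1}$ for some $j\in\mathcal J^\pm$. Put $CI_3=CI(S^-,S^+)$, or $CI_3=\mathbb R$ if any step is undefined.

**Proposition 4.3.** *Let $2\le m<k$. For large $n$, the interval $CI_2\cap CI_3$ is honest over $\mathcal G$. If $\gamma'>\gamma$ and the conditions of Lemma 3.2 hold, then $\mathbf E_f|CI_2\cap CI_3|\le Kb$ for all $f\in\Lambda(\gamma',C')$.*

Our CI is $CI_1$ if $m=1$, $CI_2$ if $2\le m=k$, and $CI_2\cap CI_3$ otherwise. The upper bounds in Theorems 3.1 and 3.2 follow from these three propositions, Proposition 3.1 and Lemma 3.2.

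# Supplement

## S1. Properties of the Design

In this section, probabilities refer to the design. If $N$ is Poisson or a sum of independent Bernoulli variables, Markov's inequality for $e^{\pm N}$ gives
$$
\mathbf P(N\ge2\mathbf EN+t)\le e^{-t},\qquad \mathbf P(N\le\mathbf EN/2-t)\le e^{-t}.\tag{S1}
$$
Fix at most $n$ Borel sets for each $n$. By the Borel–Cantelli lemma, almost surely for large $n$, the number $N$ of design points in each set satisfies
$$
\mathbf EN/2-L^2\le N\le2\mathbf EN+L^2.\tag{S2}
$$
The same holds for the odd or the even indices alone. Sets with few points require finer bounds.

**Lemma S1.1.** *Let $m\ge2$. Almost surely for large $n$, the following hold for all $j$, all $h'\le h$ in $\mathcal H$ and all powers of two $M\ge1$.*

*(a) $N_j(1)=0$ if $|j|>3\log_2n$, and $c\nu_j(h)-D^2\le N_j(h)\le K\nu_j(h)+D^2$.*

*(b) $\sum_{j:\,N_{j+\mathbf 1}(h)<M}N_j(h')\le KdM(h'/h)^\beta+2D^2$.*

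*(c) If $h\ge1/L$, at least $cd(h'/h)^\beta-D^2$ indices $i\in I^-$ have $\zeta_i\le h'$ and the property that no other $i'$ satisfies both $u_i\le u_{i'}\le0$ and $\zeta_{i'}\le h$.*

*Proof.* We treat all $n\in[2^l,2^{l+1})$ together. Over this range, $\nu_j(h)$, $L$ and $D$ change by bounded factors.

Let $n_1$ and $n_2-n_1$ be independent Poisson variables with means $2^{l-1}$ and $2^{l+2}$, independent of the design. Except with probability $Ke^{-c2^l}$, we have $n_1\le n\le n_2$ throughout the range. We bound counts from below using the first $n_1$ points, and from above using the first $n_2$. These counts are Poisson and are independent across disjoint regions.

Put $t=(\log\log2^l)^2\le D^2$. It suffices to consider $M\le2^{l+2}$. The exceptional events below then have total probability at most $l^K2^{-t}$, which is summable in $l$.

(a) The first claim fails with probability at most $Kl^{m-1}2^{-2l}$, and the second follows from (S1). From now on, we consider levels up to $3l$. Each has at most $Kd$ blocks.

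(b) Call $j$ *sparse* if the lower count for $N_{j+\mathbf 1}(h)$ is less than $M$. We first show that
$$
\sum_{j\text{ sparse}}\nu_j(h)\le KdM.\tag{S3}
$$
Since $\nu_j(h)$ halves from one level to the next, the levels with $\nu_j(h)\le K'M$ contribute at most $KK'dM$.

Consider a level with $\nu=\nu_j(h)>K'M$, where $K'$ is a large constant. Its blocks are sparse independently, each with probability at most $e^{-c\nu}$. Outside the exceptional events, at most $Kde^{-c\nu}+t$ of them are sparse, and none is if $c\nu>t$. These levels contribute at most $Kd+Kt^2\le Kd$. This proves (S3).

Now split the indices $j$ into two classes by the parity of $\lfloor|j|/m\rfloor$. Within a class, the blocks $B_j$ are disjoint from the blocks $B_{j'+\mathbf 1}$. Conditionally on the latter blocks, the sum of the upper counts for $N_j(h')$ over sparse $j$ is Poisson. By (S3), its mean is at most $KdM(h'/h)^\beta$. Apply (S1) to each class.

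(c) Call a point *wide* if $\zeta_i\le h$. For a small constant $\nu_0$, choose the level $\ell$ at which $2^{l-\ell}h^\beta\in(\nu_0/2,\nu_0]$. Since $\ell\asymp L$, this level has at least $cd$ blocks.

Call $j$ at level $\ell$ *spoiled* if some $B_{j'}$ with $j'\ge j$ and $j'\ne j$ contains a wide point among the first $n_2$. Outside the exceptional events, there are at most $K\nu_0d2^{-s}+t$ such points at level $\ell+s$ for $1\le s\le t$, and none at deeper levels. A point at level $\ell+s$ spoils at most $(s+1)^{m-1}$ indices. Hence at most $K\nu_0d+Kt^{m+1}\le cd/2$ indices are spoiled, if $\nu_0$ is small.

Condition on the levels beyond $\ell$. Consider the event that a given unspoiled block contains exactly one wide point among the first $n_2$, and that this point is among the first $n_1$ and has $\zeta_i\le h'$. These events are independent, and each has probability at least $c(h'/h)^\beta$. Every such point has the required property. Apply (S1). ∎

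## S2. Proof of Lemma 3.2

Whenever $\|x-x'\|\le1$, we have $|f(x)-f(x')|\le C_0\|x-x'\|^\gamma$. Thus $f\in\mathcal F$ and $\Delta_i\le2C\|x_i\|^\gamma$. With $w_0=n^{-1/(2+k/\gamma)}$, (S2) gives $cw_0^{-2}$ indices on each side with $\|x_i\|^\gamma\le w_0$. By (2), $\omega(f)\le Kw_0$.

The benchmark increases with the coverage class. By Lemma 3.1 and symmetry, it remains to show that $\omega^-(f)\le K\omega(1,f,\Lambda(\gamma,C))$.

Put $h_+(u,z)=C\|(u\vee0,z)\|^\gamma$ and $\Delta_i'=f(0)-f(x_i)+h_+(x_i)$. Let $w$ solve $\sum_{i\le n}(w-\Delta_i')_+^2=1$. The class $\Lambda(\gamma,C)$ contains $h_+$ and is closed under minima (KK, Lemmas 4.1 and 4.2). The function $\min\{f,f(0)-w+h_+\}$ therefore shows that $w\le\omega(1,f,\Lambda(\gamma,C))$.

We have
$$
\Delta_i'\ge f(0)-\varphi(u_i\wedge0)+(C-C_0)\|(u_i\vee0,z_i)\|^\gamma\ge0,
$$
and $\Delta_i'=\Delta_i$ on $I^-$. Hence $n^{-1/2}\le w\le Kw_0$. Moreover, at least $w^{-2}$ indices satisfy $\varphi(u_i\wedge0)\ge f(0)-w$ and $\|(u_i\vee0,z_i)\|^\gamma\le h$, for some $h\in\mathcal H$ with $h\asymp w$.

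Put $\rho=h^{1/\gamma}$ and $u'=u\wedge(-\rho\mathbf 1)$. For these indices, $\varphi(u_i')\ge f(0)-w-C_0h$. Let $\mathcal B$ be the set of $j$ such that $B_j$ contains one of these $u_i'$. Then $|\mathcal B|\le KL^m$. The set of $u\le\rho\mathbf 1$ with $u'\in B_j$ has volume at most $3^m2^{-|j|}$. By (S2),
$$
w^{-2}\le K\sum_{j\in\mathcal B}\nu_j(h)+KL^{m+2}.
$$
The last term is negligible because $w\le Kw_0$. Another application of (S2) gives $\sum_{\mathcal B}N_{j+\mathbf 1}(h)\ge cw^{-2}$. By monotonicity and (3), every index counted here has $\Delta_i\le Kw$. Hence $\omega^-(f)\le Kw$ by (2). ∎

## S3. Proofs for Section 4

### S3.1 Proof of Proposition 4.1

The choice $\hat l$ is independent of the observations in all the sets $S_l^\pm$, which gives coverage. Let $l^*$ be the largest $l\ge0$ with $2^{-l}\ge b$, or zero if $b>1$. In both cases, $2^{-l^*}\le2b$.

The statistic $\bar y(P_l^+)-\bar y(P_l^-)$ has mean $G_l=\Delta(P_l^-)+\Delta(P_l^+)$ and standard deviation $2^{3/2-l}$.

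Suppose that $b\le1$ and $l\le l^*$. By (4), each side has at least $4^l$ good indices, all with $\zeta_i\le2^{-l}$. So $U_l^\pm$ is defined. By monotonicity and (3), its elements have $\Delta_i\le(1+2C)2^{-l}$. Hence each $l\in\{1,\dots,l^*\}$ is rejected with probability at most $1-\Phi(3/2^{3/2})<1/4$. By independence, $\mathbf P_f(\hat l=l)\le4^{l-l^*}$. By (5), the values $l\le l^*$ contribute at most
$$K\sum_{l\le l^*}4^{l-l^*}2^{-l}\le Kb$$
to the expected length.

If $b>1$, the element of $U_0^\pm$ is at least as close to zero in $u$ as a good index. It therefore has $\Delta_i\le b+2C$, and the value $l=0$ again contributes at most $Kb$.

Finally, let $l>l^*$. The points of $S_l^\pm$ are closer to zero in $u$ than those of $P_l^\pm$. So (3) gives $\Delta(S_l^\pm)\le\Delta(P_l^\pm)+2C2^{-l}$. The contribution of $l$ is at most
$$
(G_l+K2^{-l})\,\Phi\big(2^{-3/2}\{5+4C-2^lG_l\}\big)\le K2^{-l}.
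$$
Summing over $l>l^*$ completes the proof. ∎

### S3.2 Proof of Lemma 4.1

For complex $w$, we have
$$(\operatorname{Re}\sqrt w)^2=(|w|+\operatorname{Re}w)/2\le(\operatorname{Re}w)_++|\operatorname{Im}w|.$$
Therefore
$$
|\Psi(\mu+Z+\mathrm iZ')|\le\exp\big(\sqrt{a\mu_+}+\sqrt{a|Z|}+\sqrt{a|Z'|}\big).
$$
Young's inequality gives $p\sqrt{a|Z|}\le Z^2/4+p^{4/3}a^{2/3}$, and $\mathbf Ee^{Z^2/4}=\sqrt2$. The moment bound now follows from Jensen's inequality. Since $Z+\mathrm iZ'$ is rotation invariant, the mean value property of $\Psi$ gives the first claim. ∎

### S3.3 Proof of Proposition 4.2

Put $K_0=2+2C$, $K_1=2m+4$ and $p=4(m+5)/\kappa$. Write $\mu_T=|T|^{1/2}\{\mathbf E_f\bar y(T)-t\}$, so that $\mathbf E_fV=\sum_Tn_T\Psi(\mu_T)$.

Choose $a_0>0$, depending only on $(m,\kappa,C)$, so small that the bound of Lemma 4.1 is at most $2L^{\kappa/4}$ whenever
$$\mu\le\bar\mu:=3K_0(2K_1D)^{1/2}.$$
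This is possible because the exponent in that bound is at most $K(a_0^{1/2}+a_0^{2/3})D$.

Suppose that $\mathcal U_M$ is nonempty and that all $\mu_T\le\bar\mu$. The Marcinkiewicz–Zygmund and Minkowski inequalities bound the $L^p$ norm of $V-\mathbf E_fV$ by $KL^{\kappa/4}\sigma$. Hence, for large $n$,
$$
\mathbf P_f(|V-\mathbf E_fV|\ge L^{\kappa/2}\sigma)\le L^{-m-4}.\tag{S4}
$$

**Step 1: Coverage.** Let $f\in\mathcal G$. By the union bound, $\mathbf P_f(\hat c_0>f(0))\le\alpha/8$. If $t\ge f(0)$, then all $\mu_T\le0$, so $\mathbf E_fV\le|\mathcal U_M|$. There are $O(L^3)$ tests that could reject $s=f(0)$. By (S4), $\mathbf P_f(\hat c>f(0))\le\alpha/4$ for large $n$. The same holds for the upper end.

**Step 2: The preliminary end.** Let $f\in\mathcal F$. From now on, good indices are those in $I^-$. For a power of two $\epsilon\ge b$ and $h=\min\{\epsilon,1\}$, monotonicity and (3) give
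$$
\Delta(T_i(h))\le(K_0-1)\epsilon\quad\text{for every good }i.\tag{S5}
$$

Let $\lambda$ be the smallest power of two with $\lambda^{2+\beta}\ge\Gamma d/D^3$, where the constant $\Gamma$ is chosen in Step 3. Thus $\lambda\asymp\pi_n$. For large $n$, we have $\lambda\le d^\kappa$, and so
$$
d\lambda^{-\beta}\ge d^{2\kappa}\ge L^{2\kappa}.\tag{S6}
$$
Let $\epsilon_1$ be the smallest power of two that is at least $\lambda b$. Let $\epsilon_2$ be the smallest power of two $\epsilon\ge\epsilon_1$ such that $\epsilon^2|T_i(\min\{\epsilon,1\})|\ge K_1D$ for some good $i$.

Apply Lemma S1.1(b) with $h'=h$, taking for $M$ the smallest power of two that exceeds $|T_i(h)|$ for all good $i$. Together with (4), it shows that some good $i$ has $|T_i(h)|\ge cb^{-2}/d$. This holds at every scale $\epsilon\ge b$. Hence $\epsilon_2\le K(dD)^{1/2}b$.

Lemma S1.1(a) and (b) also give $|\mathcal T|\le KL^{m+1}$, so $2\log(8|\mathcal T|/\alpha)\le K_1D$ for large $n$. Using (S5) and the set that defines $\epsilon_2$, we obtain
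$$\hat c_0\ge f(0)-K_0\epsilon_2-\epsilon_2(K_1D)^{-1/2}Z_+$$
for a standard normal $Z$. Consequently,
$$
\mathbf P_f\{\hat c_0<f(0)-(K_0+1)\epsilon_2\}\le L^{-m-2},\qquad
\{\mathbf E_f(f(0)-\hat c_0)_+^2\}^{1/2}\le K(dD)^{1/2}b.\tag{S7}
$$
Since $\hat c\ge\hat c_0$, this proves the second moment bound.

**Step 3: Power.** Fix a power of two $\epsilon\in[\epsilon_1,\epsilon_2/2]$ and $t\in\epsilon\mathbb Z$ with $K_0\epsilon\le f(0)-t\le3K_0\epsilon$. We show that some test rejects at $t$ with probability at least $1-L^{-m-4}$.

Every good $i$ has $\epsilon^2|T_i(h)|<K_1D$. In particular, $\epsilon$ is one of the scales used by the procedure. Take $h'=\epsilon/\lambda$, which lies in $\mathcal H$ and satisfies $b\le h'\le h$.

Write $\bar M=\max\{M,1\}$, so that $\bar M\le|T_i|<2\bar M$ on $\mathcal U_M$. By Lemma S1.1(b) and (S6),
$$
|\mathcal U_M|\le W_M:=K_2d\bar M(h'/h)^\beta,
$$
where $K_2$ does not depend on $\Gamma$. Put $\rho_M=\epsilon^2\bar MD^3$. Since $h'/h=\max\{1,\epsilon\}/\lambda$ and $d\lambda^{-\beta}\le\lambda^2D^3/\Gamma$,
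$$
W_M\le\frac{K_2}{\Gamma}\,\frac{\lambda^2}{\epsilon^2}\,\rho_M(1+\rho_M)^{\beta/2}.
$$

Let $g_M$ be the number of good indices in $\mathcal U_M$. By (4), $\sum_Mg_M\ge\lambda^2/\epsilon^2$. Apart from a repeated first term, the $\rho_M$ form a geometric sequence with ratio two. Therefore
$$
\sum_M\frac{\rho_M(1+\rho_M)^{\beta/2}}{\cosh(a_0^{1/2}\rho_M^{1/4})}\le K_3,
$$
with $K_3$ depending only on $a_0$ and $\beta$. Choose $\Gamma>4K_2K_3$. The last two displays then imply that, for some $M$,
$$
g_M\cosh(a_0^{1/2}\rho_M^{1/4})\ge4W_M.\tag{S8}
$$

Fix this $M$. Since $g_M\ge1$, we have $\epsilon^2\bar M<K_1D$, so all $\mu_T\le\bar\mu$. For good $i\in\mathcal U_M$, (S5) gives $\mu_{T_i}\ge\epsilon\bar M^{1/2}$, and hence $a\mu_{T_i}\ge a_0\rho_M^{1/2}$. Since $\Psi\ge-1$ on the real line, (S8) yields $\mathbf E_fV\ge3W_M$.

It remains to bound $\sigma$. If $M=0$, all $n_T=1$. Otherwise, $N_{j+\mathbf 1}(h)<2M$ implies $\nu_j(h)\le K(M+D^2)$ by Lemma S1.1(a). The same lemma then gives
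$$
n_T\le N_j(h')\le KD^2\{1+M(h'/h)^\beta\}.
$$
In both cases, (S6) gives $\max_Tn_T\le KD^2L^{-2\kappa}W_M$. Thus $\sigma\le KDL^{-\kappa}W_M$, and $L^{\kappa/2}\sigma\le W_M$ for large $n$.

Failure to reject now implies $V\le2W_M\le\mathbf E_fV-L^{\kappa/2}\sigma$. The claim follows from (S4).

**Step 4: Length.** Suppose that $(K_0+1)\epsilon_1<f(0)-s\le(K_0+1)\epsilon_2$. Then $(K_0+1)\epsilon\le f(0)-s\le2(K_0+1)\epsilon$ for some scale $\epsilon$ in Step 3. The rounded value $t=\epsilon\lceil s/\epsilon\rceil$ satisfies the condition of that step.

Only $O(L)$ pairs $(\epsilon,t)$ arise in this way. By Step 3 and (S7), we therefore have $\hat c\ge f(0)-(K_0+1)\epsilon_1$, except with probability $KL^{-m-2}$. The Cauchy–Schwarz inequality and (S7) give
$$
\mathbf E_f(f(0)-\hat c)_+\le K\epsilon_1+K(dD)^{1/2}L^{-(m+2)/2}b\le K\pi_nb.
$$
The upper end is symmetric. ∎

### S3.4 Proof of Proposition 4.3

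Conditionally on the odd observations, $CI_3$ has coverage at least $1-\alpha/2$. With Proposition 4.2, this proves honesty.

Let $f\in\Lambda(\gamma',C')$. For a large $j$, the quantity $\nu_j(\epsilon)$ exceeds a positive power of $n$. By (S2), $Y_j^\pm$ averages at least $cL^2/\epsilon^2$ observations, and the selected sets satisfy $|S^\pm|\ge c\epsilon^{-2}$.

Let $\mathcal E$ be the event that every $Y_j^\pm$, at every scale $\epsilon$, is within $\epsilon$ of its mean. This event depends only on the odd observations, and $\mathbf P_f(\mathcal E^c)\le n^{-2}$ for large $n$. Since $\gamma'>\gamma$ and $\epsilon\le\bar\epsilon$, we have $C'H^{\gamma'/\gamma}\le\epsilon$ for large $n$. Thus, on $\mathcal E$,
$$
\inf_{\mp B_j}\varphi-2\epsilon\le Y_j^\pm\le\sup_{\mp B_j}\varphi+2\epsilon .\tag{S9}
$$
By monotonicity, (3) and (S9), the sets selected at a feasible scale satisfy $\Delta(S^-)+\Delta(S^+)\le(10+4C)\epsilon$. By (5), the conditional expected length of $CI_3$ on $\mathcal E$ is at most $K$ times the selected scale.

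We show that a scale of order $b$ is feasible on $\mathcal E$. By Lemma 3.2, $b\le K\bar\epsilon^2$. Choose $h\in\mathcal H$ with $b\le h<2b$. Let $\mathcal B$ be the set of $j$ such that $B_j$ contains $u_i$ for some good $i$. By (4) and Lemma S1.1(a),
$$
b^{-2}\le K\sum_{j\in\mathcal B}\nu_j(h)+KL^mD^2 .
$$
The last term is negligible. We can therefore choose $\epsilon\in\mathcal H$ with $h\le\epsilon\le Kb\le\bar\epsilon$ and $\sum_{\mathcal B}\nu_{j+\mathbf 1}(\epsilon)\ge2\epsilon^{-2}$.

The indices that are not large contribute at most $Kd\epsilon^{-2}L^{-m}\le\epsilon^{-2}$ to this sum. Let $\mathcal J^-$ consist of the large indices $j+\mathbf 1$ with $j\in\mathcal B$. On their blocks $\varphi\ge f(0)-b$, so (S9) gives $Y_j^-\ge f(0)-3\epsilon$ for $j\in\mathcal J^-$. The upper side is symmetric. Hence $\epsilon$ is feasible.

On $\mathcal E^c$, we use $CI_2$ and the Cauchy–Schwarz inequality. This gives
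$$\mathbf E_f|CI_2\cap CI_3|\le Kb+K(dD)^{1/2}b/n\le Kb.\qquad ∎$$

## S4. Proofs of the Lower Bounds

### S4.1 A Moment Matching Lemma

**Lemma S4.1.** *Put $\delta_0=(1-2\alpha)/6$. Let $J\ge J_0(\alpha)$ and $r\ge2\log_2J$ be integers, let $A>0$, and put $\epsilon=A/(4r^2)$. Suppose that $f_\xi\in\mathcal C$ and $f_\xi(0)=\epsilon$ for all $\xi\in[-A,\epsilon]^J$. Assume the following.*

*(i) There are $\theta_0,\dots,\theta_J\in\mathbb R^n$ such that $(f_\xi(x_i))_{i\le n}$ is always within Euclidean distance $\delta_0$ of $\theta_0+\sum_j\xi_j\theta_j$. The vectors $\theta_1,\dots,\theta_J$ have disjoint supports and satisfy $A^2|\theta_j|_2^2\le r/11$.*

*(ii) For each $\xi\le0$, some $g\in\mathcal C$ has $g(0)=0$ and $\|g-f_\xi\|_n\le\delta_0$.*

*Then, for every CI that is honest over $\mathcal C$, there is a $\xi$ with at least $J/2$ coordinates equal to $\epsilon$ such that $\mathbf E_{f_\xi}|CI|\ge(1/2-\alpha)\epsilon$.*

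*Proof.* Let $t_l=\{\cos(l\pi/r)-1\}/2$ for $0\le l\le r$, and let $\ell_l$ be the Lagrange basis polynomials at these nodes. Put $s=1/(4r^2)$. The signs of the $\ell_l(s)$ alternate. Interpolating the Chebyshev polynomial of degree $r$ therefore gives
$$
\sum_l|\ell_l(s)|=\cosh\{r\operatorname{arccosh}(1+2s)\}\le\cosh1<2.
$$
The signed measure $\delta_s-\sum_l\ell_l(s)\delta_{t_l}$ annihilates polynomials of degree at most $r$. Its positive and negative parts have equal mass, at most $3/2$.

Normalize these parts and rescale by $A$. We obtain probability measures $Q_1$ on $[-A,\epsilon]$ and $Q_0$ on $[-A,0]$. They have the same first $r$ moments, and $Q_1\{\epsilon\}\ge2/3$.

Consider the two mixtures of $N(\xi_j|\theta_j|_2,1)$. By the Cauchy–Schwarz inequality and the Hermite expansion of the Gaussian likelihood ratio, their total variation distance is at most
$$
\Big\{\sum_{l>r}\frac{(r/11)^l}{l!}\Big\}^{1/2}\le\Big(\sum_{l>r}4^{-l}\Big)^{1/2}\le2^{-r}.
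$$
Hence the mixtures of $N(\theta_0+\sum_j\xi_j\theta_j,I)$ under $Q_0^{\otimes J}$ and $Q_1^{\otimes J}$ are within $J2^{-r}\le1/J$ of each other.

Shifting a Gaussian mean by $\delta_0$ changes probabilities by at most $\delta_0/2$. By honesty and (ii), for $\xi\le0$, the CI contains both $0$ and $\epsilon$ with $f_\xi$-probability at least $1-2\alpha-\delta_0/2$. By (i), the average of this probability under $Q_1^{\otimes J}$ is at least $1-2\alpha-3\delta_0/2-1/J$.

Under that prior, Hoeffding's inequality shows that fewer than $J/2$ coordinates equal $\epsilon$ with probability at most $e^{-J/18}$. For large $J$, some remaining $\xi$ therefore gives probability at least $1/2-\alpha$ to containing both points. ∎

We also use the following consequence of (2) and (S2), applied to the indices in $I^+$ with $\zeta_i\le n^{-\kappa}$:
$$
f\le f(0)\text{ on }\{u\ge0\}\quad\Longrightarrow\quad\omega^+(f)\le Kn^{-\kappa}.\tag{S10}
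$$

### S4.2 Lower Bound in Theorem 3.1

Let $m\ge2$. Take $r=\lceil2m\log_2L\rceil$ and $A=(r/11)^{1/2}$, so that $\epsilon\asymp D^{-3/2}$. Choose powers of two $h\in[\epsilon/C,2\epsilon/C)$ and $\lambda\in[\pi_n,2\pi_n)$, and put $h'=h/\lambda$.

As in (S6), $d\lambda^{-\beta}\ge L^{2\kappa}$. Lemma S1.1(c) provides a set $P$ of $J=\lceil cd\lambda^{-\beta}\rceil\le L^m$ indices with the property stated there. Their $u_i$ are pairwise incomparable.

Let $\mathcal W=\{u:u\ge u_i\text{ for some }i\in P\}$, and define
$$
f_\xi(u,z)=\begin{cases}\xi_i,&u=u_i\text{ for some }i\in P,\\ \epsilon,&\text{elsewhere on }\mathcal W,\\ -A,&u\notin\mathcal W.\end{cases}
$$
The points $u_i$, $i\in P$, are the minimal elements of the upper set $\mathcal W$. Hence $f_\xi\in\mathcal F$ and $f_\xi(0)=\epsilon$. Condition (i) of Lemma S4.1 holds exactly, with unit coordinate vectors.

For (ii), let $\xi\le0$ and take $g=f_\xi^{(\epsilon)}$ from (1). An index $i\in I^-$ with $\zeta_i\le h$ either belongs to $P$ or has $u_i\notin\mathcal W$. In both cases $f_\xi(x_i)\le0$. Every other $i\in I^-$ has $f_\xi(x_i)\le\epsilon\le C\zeta_i$. Thus $g$ and $f_\xi$ agree on the design.

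The lemma gives a $\xi$ at which the expected length is at least $c\epsilon$. For this $\xi$, at least $J/2$ indices in $I^-$ have $\Delta_i=C\zeta_i\le Ch'$. Since $\lambda^{2+\beta}\asymp d\epsilon^2$, inequality (2) gives
$$
\omega^-(f_\xi)\le Ch'+(2/J)^{1/2}\le K\epsilon/\lambda .
$$
By (S10), $\omega^+(f_\xi)$ is of smaller order. Proposition 3.1 now shows that the price is at least $c\lambda\ge c\pi_n$. ∎

### S4.3 Lower Bound in Theorem 3.2(ii)

Here $m\ge2$, and either $m=k$ or $\gamma'=\gamma$. Put
$$
\ell=\lfloor(\kappa/4)\log_2n\rfloor,\quad\tau=n^{-\kappa/2},\quad s=\lceil3m\log_2L\rceil,\quad r=\lceil2m\log_2L\rceil .
$$
Define $A$ by $n2^{-\ell}A^{2+\beta}=c_2r$, for a small constant $c_2$. Then $A/\tau\to0$ and $A2^\ell\to0$.

Let $\mathcal J$ consist of the $j$ at level $\ell$ whose first $m-1$ coordinates are multiples of $s$. Its size satisfies $J\asymp(L/D)^{m-1}$. Distinct $j,j'\in\mathcal J$ satisfy $|j\vee j'|\ge\ell+s$. With $c_1=C'/4$, define
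$$
\begin{aligned}
\chi_j(u)&=\min\{1,(2+2\min_v2^{j_v}u_v)_+\},\\
\chi_*(u)&=\min\{1,(2+\max_vu_v/\tau)_+\},\\
\eta(z)&=(1-c_1\|z\|^\gamma/A)_+,\\
f_\xi(u,z)&=-A+\eta(z)\max\Big\{(A+\epsilon)\chi_*(u),\ \max_{j\in\mathcal J}(A+\xi_j)\chi_j(u)\Big\}.
\end{aligned}
$$
This function is monotone in $u$ and satisfies $f_\xi\le f_\xi(0)=\epsilon$. Its Lipschitz constant in $u$ is $o(1)$, and its $\gamma$-Hölder constant in $z$ is at most $2c_1$. Hence $f_\xi\in\Lambda(\gamma',C')$ for large $n$.

We apply Lemma S4.1 with coverage class $\Lambda(\gamma,C)$. Let $E$ be the set of $(u,z)$ with $\|z\|^\gamma\le A/c_1$ for which one of the following holds:

- $-2\tau<\max_vu_v\le\tau$;
- $u\le0$ and $\chi_j(u)\chi_{j'}(u)>0$ for some distinct $j,j'\in\mathcal J$.

The volume of $E$ is at most $KA^\beta(\tau+J^22^{-\ell-s})$. By (S2),
$$
A^2\#\{i:x_i\in E\}\le Kr(\tau2^\ell+J^22^{-s})+A^2L^2\to0.\tag{S11}
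$$

Outside $E$, the value of $f_\xi$ does not depend on $\xi$ unless $\max_vu_v\le-2\tau$ and $\eta(z)>0$. In that case, $\chi_*=0$ and at most one $\chi_j$ is nonzero. Let $\theta_j$ have entries $\chi_j(u_i)\eta(z_i)$ at those design points, and zero elsewhere. By (S2), $A^2|\theta_j|_2^2\le Kc_2r+o(1)$, which is at most $r/11$ if $c_2$ is small. Since $|f_\xi|\le A$, (S11) completes the verification of (i).

For (ii), let $\xi\le0$ and $g=\min\{f_\xi,h_+\}$, with $h_+$ as in Section S2. Then $g\in\Lambda(\gamma,C)$ and $g(0)=0$. If $g(x)\ne f_\xi(x)$, then $f_\xi(x)>0$ and $h_+(x)<\epsilon$. The first inequality forces $\eta(z)>0$ and $\max_vu_v>-2\tau$. The second forces $\max_vu_v\le(\epsilon/C)^{1/\gamma}\le\tau$. So $g$ differs from $f_\xi$ only on $E$, and (S11) applies.

Take the $\xi$ given by the lemma. If $\xi_j=\epsilon$, every design point with $u_i\in B_{j+\mathbf 1}$ has $\Delta_i\le(2c_1+C)\zeta_i$. Put $w=A(Jr)^{-\kappa}$, so that $n2^{-\ell}w^\beta=c_2w^{-2}/J$. By (S2), the at least $J/2$ such blocks together contain $cw^{-2}$ points with $\zeta_i\le w$. By (2) and (S10), $\omega(f_\xi)\le Kw$.

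Since $R_n(f_\xi,\mathcal C)\le R_n(f_\xi,\mathcal G)$, the price is at least
$$
c\epsilon/w\asymp(Jr)^\kappa/r^2\asymp L^{(m-1)\kappa}D^{-2-(m-2)\kappa}.\qquad ∎
$$

### S4.4 Proof of Proposition 3.2

Let $P=\{i\in I^-:\zeta_i\ge1/2\}$, so that $J=|P|\asymp n$. Take $r=\lceil2\log_2n\rceil$, $\epsilon=c_3n^{-\kappa}$ and $A=4r^2\epsilon$, which tends to zero.

Set $f_\xi(u,z)=\xi_i+C\zeta_i$ if $z=z_i$ for some $i\in P$. Otherwise, set $f_\xi(u,z)=\epsilon-C\|z\|^\gamma$. For large $n$, this function belongs to $\mathcal F$ with $C_0=C$, and condition (i) of Lemma S4.1 holds with unit coordinate vectors.

For $\xi\le0$, the function $f_\xi^{(\epsilon)}$ in (1) differs from $f_\xi$ only at design points with $2C\zeta_i<\epsilon$, and there by at most $\epsilon$. By (S2), the squared distance is at most $Kc_3^{2+\beta}+o(1)$. So (ii) holds if $c_3$ is small.

For the $\xi$ given by the lemma, $\Delta_i=0$ on all of $I^+$ and on at least half of $P$. Thus $\omega(f_\xi)\le Kn^{-1/2}$, while the expected length is at least $cn^{-\kappa}$. ∎
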